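\documentclass[preprint,prd]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}
\title{Generally Covariant Treatment of $\gamma_5$ in the Scheme of 't Hooft and Veltman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the rightmost $\gamma_5$ prescription to a dimensional
regularization that respects chiral gauge invariance, local Lorentz invariance
and general covariance. The cut point on a fermion loop is replaced by a
nilpotent magnetic field in the extra dimensions. For anomaly-free chiral gauge
theories coupled to quantized gravity, with operators of arbitrary dimension,
invariant pole counterterms then give finite Green functions that obey the Ward
identities to all orders.
\end{abstract}

\maketitle

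\section{Introduction}

The dimensional regularization of 't Hooft and Veltman \cite{HV} respects the
local symmetries of a vector-like theory, those of gravity included, because the
Lagrangian is invariant in every dimension $n$. Chiral fermions spoil this
argument. The matrix $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$ commutes with
the Dirac matrices of the extra dimensions, so the continued kinetic term mixes
the two chiralities and is not gauge invariant.

Tsai \cite{Tsai} observed that the Ward identities on an open fermion line
survive if every $\gamma_5$ is anticommuted to the right end before $n$ is
continued. A closed loop has no right end, and its $\gamma_5$-odd part depends
on where it is cut open. With suitable cut points, Tsai verified the two-loop
triangle identity of the chiral Abelian Higgs model. In this paper we dispense
with the cut point and prove the Ward identities to all orders, in the presence
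of graviton loops and of interactions of any dimension.

We work in Euclidean space and put $n=4+m$. The indices $a,b$ run over the first
four dimensions, $i,j$ over the other $m$, and $M,N$ over all of them. Let
$\sigma_i,\sigma_*$ generate a Clifford algebra with $m+1$ generators of square
one, commuting with the $4\times4$ Dirac matrices, and set
\begin{equation}
\gamma_i=\gamma_5\sigma_i,\qquad \chi=\gamma_5\sigma_* .
\end{equation}
Then $\chi$ anticommutes with every $\gamma_M$. The rightmost prescription
amounts to writing $\chi$ for $\gamma_5$, moving it to the right, and setting
$\sigma_*=1$. The obstacle on a loop is that a cyclic trace of
$\sigma_*\sigma_i\sigma_i$ is both $m$ and $-m$ times the trace of $\sigma_*$,
which must therefore vanish.

We avoid this by coupling the fermion to a constant magnetic field in the extra
dimensions. Let $\eta_i$ be variables that anticommute among themselves and
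commute with everything else. They will occur only in pairs. We define
\begin{equation}
\nabla_a=\partial_a,\quad \nabla_i=\partial_i+\eta_i\eta_jx^j,\qquad
\slashed\nabla^2=\nabla^2-B,\quad B=(\eta_i\sigma_i)^2 . \label{nabla}
\end{equation}
A loop whose Schwinger parameters add up to $T$ now contains a factor $e^{-TB}$,
and there is a cyclic trace $\tau_-$ with
\begin{equation}
\tau_-\left(\sigma_*e^{-TB}\right)=4\,(4\pi T)^{m/2}. \label{basic}
\end{equation}
The contradiction is gone, because
$\sigma_ie^{-TB}\sigma_i=e^{-TB}(m+4TB)$ and
$(m-4T\partial_T)T^{m/2}=-mT^{m/2}$. We use $\tau_-$ for the odd part of each
loop. The factor $T^{m/2}$ cancels the $m$ dependence of the loop's own
momentum integral. The overall divergence of a single odd loop, where the
anomaly resides, is thus left unregulated by $m$, and we fix it once by a
covariant one-loop formula. Every other divergence is regulated by $m$.

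Consider Einstein gravity coupled to the gauge fields of a compact group, to
scalars, and to left-handed Weyl fermions whose generators satisfy
\begin{equation}
\tr t_\alpha=0,\qquad \tr t_\alpha\{t_\beta,t_\gamma\}=0 . \label{free}
\end{equation}
Arbitrary invariant local interactions are allowed. The Standard Model with
gravity and all higher-dimensional operators is an example. Let $W$ generate the
connected Green functions, as a formal power series about flat space with an
infrared mass $\mu$. We shall prove the following.
\begin{enumerate}
\item[(a)] The regularized $W$ satisfies the BRST and background Ward identities
of all the local symmetries exactly for $n\neq4$.
\item[(b)] $W$ is made finite to all orders by adding pure poles in $n-4$ to the
invariant action and to the gauge fermion. These counterterms are local,
invariant and polynomial in $\mu$, and the identities hold after
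renormalization.
\item[(c)] The limit $n\to4$ is a renormalization of the four-dimensional
theory in the usual sense. It equals the result of the Breitenlohner--Maison
(BM) scheme supplemented by suitable finite local counterterms.
\end{enumerate}

The BM scheme \cite{BM} is consistent to all orders, but its
symmetry-restoring counterterms have to be computed. They are known through four
loops in an Abelian model, two loops in an $SU(2)$ model and one loop in the
Standard Model \cite{KSW}, and at one loop for four-fermion operators
\cite{FJV}. Schemes with an anticommuting $\gamma_5$ and a reading point
\cite{KKS} are more convenient and are in use for effective theories
\cite{BFT}. They lack an all-order proof, and Chen has exhibited five-loop
diagrams with no admissible reading point \cite{Chen}.

In flat space, L\"uscher has given a gauge invariant lattice regularization to
all orders \cite{Luscher}. Hamada, Kawai and Sakai have proposed continuing the
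dimension of the bosons only, with a separate regulator for fermion loops
\cite{HKS}. Chang and Soo regulate the fermion loops invariantly in curved space
\cite{CS}.

The closest result is due to Anselmi \cite{An1}, who proved that gauge anomalies
can be cancelled to all orders in nonrenormalizable theories including quantum
gravity. Combining dimensional and higher-derivative regularizations, he finds
for each truncation of the theory a scheme in which the cancellation is
automatic beyond one loop. Outside the truncation, finite counterterms must
still be tuned. He leaves open the construction of one scheme that works without
truncation. Statements (a)--(c) supply such a scheme for the four-dimensional
theories described above.

Several of our tools are borrowed. Magnetic fields in extra dimensions are a
standard source of chirality \cite{RSS}. The relation between covariant and
consistent currents goes back to \cite{BZ}. Our analysis of divergences adapts
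Speer's sectors \cite{Speer} and the flow equations of \cite{flow}. That
background-gauge counterterms are invariant up to BRST-exact terms was shown in
\cite{An2,BBHSS}, and we give a short version of that argument based on
equivariant BRST cohomology \cite{Kalkman}.

\section{Chiral Gauge Theory Coupled to Gravity}

We continue the vielbein in the triangular form $e^a=e^a_Mdx^M$,
$e^i=e^i_jdx^j$, with $e^i_j$ symmetric. The symmetry algebra $\mathfrak h$
consists of the vector fields $\xi^a\partial_a$, the rotations of the four
$e^a$, and the gauge transformations, with parameters depending on all $n$
coordinates. At $m=0$ it is the whole local symmetry of the theory. We write
$\delta_\xi$ for the action of $\xi\in\mathfrak h$, and ``invariant'' always
refers to $\mathfrak h$.

The Weyl fermions and their conjugates form a Majorana field $\psi$, taken to be
a half-density. The gauge generators act on it as
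$t_\alpha P_--t_\alpha^TP_+$, where $P_\pm=\frac12(1\pm\chi)$. The classical
action is
\begin{align}
S_c={}&\int d^nx\sqrt g\left[-\frac{2}{\kappa^2}R
+\frac1{\kappa^2}(\Box x^i)(\Box x^i)-\bar\vartheta_i\Box\vartheta_i
+\frac14F_{MN}F^{MN}+|D\Phi|^2\right]\nonumber\\
&+\frac12\int d^nx\,\bar\psi\slashed D\psi+S_{\rm int}. \label{Sc}
\end{align}
Here $\slashed D$ is the $n$-dimensional Dirac operator containing the spin
connection, the gauge field $A$ and the potential of (\ref{nabla}). The
functions $x^i$ are invariant, so this potential is invariant and $\Box x^i$ is
a scalar. Hence $S_c$ is invariant.

The second and third terms of (\ref{Sc}) are the harmonic gauge-fixing term for
the extra coordinates and its anticommuting ghosts. They disappear at $m=0$. We
count $\vartheta_i,\bar\vartheta_i$ as matter fields of ghost number zero and
denote all the fields in (\ref{Sc}) by $\varphi$.

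The functional $S_{\rm int}[\varphi]$ is local and invariant, and each of its
terms carries a formal coupling. It contains the physical masses, the
cosmological term, the potential, the Yukawa terms and the higher-dimensional
operators. Any four-dimensional operator formed by contracting covariant
quantities with invariant tensors gives such a term once its chiral projectors
are replaced by $P_\pm$.

Spinors occur in bilinears, which we call \emph{strands}, and no Fierz identity
is used. Each strand has its own copy of the $\eta_i$, and derivatives act on
its spinors as $\nabla$. When a propagator joins two strands, their copies are
identified. On an open fermion line the $\eta_i$ are kept as formal variables.
The physical amplitude is the term free of them, and the other terms are needed
because the line may be part of an odd loop in a larger diagram.

Extra indices are contracted only with $\delta_{ij}$. We antisymmetrize products
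of $\sigma$'s, symmetrize products of $\nabla$'s and use $\delta_{ii}=m$. The
distinct monomials that remain are independent for large $m$. An expression is
\emph{finite} if their coefficients are regular at $m=0$, and its pole part is
taken coefficient by coefficient. The limit $[X]_4$ of a finite $X$ is obtained
by setting $m=0$ and $\sigma_*=1$ and dropping every monomial with an extra
index.

A \emph{local} functional is a formal series in $\hbar$, the couplings, and the
deviations of fields and sources from empty flat space. Each of its terms is
polynomial in derivatives, in $\eta$ and in $\mu$, with coefficients meromorphic
at $m=0$.

\subsection{BRST Invariance}

We introduce backgrounds $\phi$ for the vielbein and the gauge field,
transforming like these fields. The quantum fields $q$ are the differences
$\varphi-\phi$, the remaining $\varphi$, and the ghosts $c$, antighosts
$\bar c$ and multipliers $b$ of $\mathfrak h$. They transform linearly under
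$\delta_\xi$.

Let $\delta_c$ be the odd derivation obtained by substituting $c$ for $\xi$, so
that $\delta_cc=-[c,c]$ and $\delta_c^2=-\frac12\delta_{[c,c]}$. The BRST
variations are
\begin{gather}
s\varphi=\delta_c\varphi,\qquad sc=\Lambda-\tfrac12[c,c],\qquad s\Lambda=0,
\nonumber\\
sy=y',\quad sy'=\delta_\Lambda y\quad\text{for}\quad
(y,y')=(\bar c,b),\ (\phi,\Omega),\ (K,J),\ (\Theta,\Sigma),\ (\ell,\mu).
\label{brst}
\end{gather}
Everything other than $q$ is a source. The operator $s$ commutes with
$\delta_\xi$ and obeys $s^2=\delta_\Lambda$, so it is nilpotent on invariant
functionals. The ordinary BRST operator is recovered at $\Lambda=0$. The tree
action is
\begin{equation}
S_0=S_c+s\Psi,\qquad
\Psi=\Psi_{gf}+\ell\mu\mathcal M+\frac12\int\bar\psi(\ell+\Theta)\psi
+\int K\cdot q , \label{S0}
\end{equation}
with $\Psi$ invariant and of ghost number $-1$.

The term $\Psi_{gf}$ imposes the background-covariant Feynman gauge, the four
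remaining de Donder conditions, and the algebraic symmetric-vielbein condition
for the rotations. The form $\mathcal M$ is the quadratic form that multiplies
$p^2$ in the gauge-fixed free action, made invariant with the background.
The constants $\ell$ and $\mu>0$ are inert under $\delta_\xi$. The matrices
$\ell+\Theta$ and $\mu+\Sigma$ transform so that their bilinears are invariant,
and $K$ is contragredient to $q$. Thus $S_0$ contains the mass terms
$\mu^2\mathcal M+\frac12\mu\int\bar\psi\psi$, and it depends on $J$ only
through $\int J\cdot q$.

With these choices every propagator is a finite polynomial numerator times
\begin{equation}
\frac1H=\int_0^\infty d\alpha\,e^{-\alpha H}, \label{prop}
\end{equation}
where $H=\mu^2-\slashed\nabla^2$ for $\psi$ and $H=\mu^2-\partial^2$ otherwise.
The numerator for $\psi$ is $\mu-\slashed\nabla$. That for the graviton is the
usual de Donder tensor, whose only denominator is $n-2$. Constant propagators
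are written as $H/H$.

\subsection{Fermion Loops without a Cut Point}

A closed fermion loop is the sum of an \emph{even} and an \emph{odd} loop. Let
$m$ first be an even integer. We take the trace over flavor and $4\times4$
matrices and then extract, in the two cases,
\begin{align}
\tau_+&=\text{coefficient of $1$ at $\eta=0$},\nonumber\\
\tau_-&=(-4\pi)^{m/2}\frac{(m/2)!}{m!}\times
\text{coefficient of }\sigma_*\textstyle\prod_i(\eta_i\sigma_i),
\label{tau}
\end{align}
with no sum inside the product. Both traces are cyclic, since the product of all
$m+1$ generators is central. The first is the naive trace. Appendix \ref{trace}
evaluates the second and shows that neither depends on the direction assigned
to a Majorana line.

Let $G$ be a connected diagram with $L$ loops and Symanzik polynomials $U$ and
$\mathcal F$. Let $T_r$ be the sum of the Schwinger parameters on its $r$-th odd
loop. According to Appendix \ref{trace}, its integrand is
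\begin{equation}
\mathcal I_G=\big[(4\pi)^LU\big]^{-n/2}\prod_r(4\pi T_r)^{m/2}\;N\,
e^{-\mathcal F/U-\mu^2\sum\alpha_l}. \label{integrand}
\end{equation}
At each order in the $\eta$'s of open lines, $N$ is a polynomial in the momenta,
$\mu$, $\alpha_l$, $1/U$ and $1/T_r$. Apart from the coefficients of the
vertices, it is rational in $m$ and regular at $m=0$. This defines
$\mathcal I_G$ for complex $m$, and identities between integrands that hold for
all large even $m$ remain true. The amplitude is
\begin{equation}
I_G=\text{constant term at $z_r=0$ of}\quad
\int\prod_ld\alpha_l\;\prod_rT_r^{z_r}\;\mathcal I_G , \label{amp}
\end{equation}
taken at generic $m$ after analytic continuation, with the unit of mass set to
one. Appendix \ref{param} shows that $I_G$ exists and is meromorphic in $m$.
Without odd loops it is an ordinary dimensionally regularized integral. We call
(\ref{amp}) the \emph{plain rules}. Section \ref{one} adds one local term to each
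odd loop.

\subsection{Graphical Identities}

Suppose that the numerator of a line $l$ is $H$. The following identities are
proved in Appendix \ref{param}.
\begin{enumerate}
\item[(I)] If $l$ is not on an odd loop, the amplitude equals that of the
diagram with $l$ shrunk to a point. It vanishes if $l$ begins and ends at the
same vertex.
\item[(II)] If $l$ is on an odd loop, there is at most one further term, in
which the whole loop is shrunk to a local vertex. This vertex depends on the
loop alone and not on the rest of the diagram.
\end{enumerate}
By (I) we may join each strand to the rest of its vertex by a \emph{unit line}
with propagator $H/H$. The fermion loops are then disjoint simple cycles, even
in the presence of multi-fermion vertices. A cycle of unit lines gives zero.

Now insert $\int Y\cdot\delta S/\delta q$ into the diagrams of a local action
$S$, with $Y$ local. The free part of $\delta S/\delta q$ supplies a numerator
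$H$, and the shrunk line cancels the insertion of the interaction part. Only the
terms (II) remain, so
\begin{equation}
\Big\langle\int Y\cdot\frac{\delta S}{\delta q}\Big\rangle
=\hbar\,\langle\varrho\rangle \label{SD}
\end{equation}
with a local functional $\varrho$ determined by $Y$ and $S$. If $Y$ has no
component along $\psi$, then $\varrho=0$.

\section{One-Loop Diagrams\label{one}}

Let $D=\slashed D+\Delta$, where $\Delta$ is an arbitrary differential operator
whose value in empty space is $\mu$. It may contain $\sigma$'s and $\eta$'s. If
$\delta_\xi\psi=\rho_\xi\psi$, then
$\delta_\xi\slashed D=\rho'_\xi\slashed D-\slashed D\rho_\xi$, where $\rho'_\xi$
is $\rho_\xi$ with $P_+$ and $P_-$ exchanged. We let $\Delta$ transform in the
same way. Every fermion loop of every diagram is a derivative of
\begin{equation}
w_\pm=\frac12\sum_{k\geq1}\frac{(-1)^{k-1}}k
\Tr_\pm\left[D_0^{-1}(D-D_0)\right]^k,\qquad D_0=\slashed\nabla+\mu ,
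\end{equation}
evaluated by the plain rules. Every open line is a derivative of $D^{-1}$.

In the variations of these series, the factors $D_0$ cancel adjacent propagators
and the terms cancel in pairs. By (I), $D^{-1}$ is covariant and
$\delta_\xi w_+=0$. By (II), $\delta_\xi w_-$ is a local functional. These three
statements hold inside any larger diagram, with the same local functional. We
shall construct a finite local $C[e,A,\Delta]$ such that
\begin{equation}
\delta_\xi(w_-+C)=0 . \label{inv}
\end{equation}
As (\ref{inv}) is an identity between local vertices, it suffices to prove it
for the isolated loop.

Take $m$ to be a large even integer. Let $\slashed D'$ be $\slashed D$ with
$P_\pm$ exchanged, and put $Q=1-\slashed D'\slashed D$ and
$Q'=1-\slashed D\slashed D'$. For a pseudodifferential operator $X$, let
$\Tr^QX$ be the constant term of $\Tr_-(XQ^{-z})$ at $z=0$. This weighted trace
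is invariant under simultaneous conjugation of $X$ and $Q$, and it satisfies
\cite{weighted}
\begin{align}
\Tr^Q(XY)-\Tr^{Q'}(YX)&=-\tfrac12\res\big[X(Y\log Q-\log Q'\,Y)\big],
\label{r1}\\
(\dd\Tr^Q)X&=-\tfrac12\res\,(X\,\dd\log Q),\label{r2}\\
\Tr^QX&=-\tfrac12\res\,(X\log Q)\quad\text{if $X$ is differential}.\label{r3}
\end{align}
Equation (\ref{r1}) also holds with $Q$ in place of $Q'$. Here $\dd$ is the
exterior derivative on the space of fields. The Wodzicki residue $\res$ is the
integral of a density formed from the part of degree $-n$ of the symbol. These
formulas follow from the symbol calculus. They apply on $\mathbb R^n$ because
each term of our expansions contains a field that may be taken to have compact
support.

On the space of the variables $(e,A,\Delta)$ we define the invariant one-form
\begin{equation}
\theta=\tfrac12\Tr^Q\Xi,\qquad \Xi=D^{-1}\dd D .
\end{equation}
It is the covariant current, and it differs from $\dd w_-$ by a local form.
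Indeed, the terms with a vertex taken from $Q$ are residues by (\ref{r2}). In
the other terms, $\theta$ and $\dd w_-$ are two finite parts of the same
momentum integral. They agree after enough derivatives with respect to $\mu$ and
the external momenta, so their difference is a polynomial.

The curl $\omega=\dd\theta$ is a residue. This follows from (\ref{r2}) and
(\ref{r1}), since $\dd\Xi=-\Xi\wedge\Xi$ is a commutator. Let $\iota_\xi$ denote
contraction with the variation $\delta_\xi$. Then $\iota_\xi\theta$ is a residue
by (\ref{r1}) and (\ref{r3}), since
$\iota_\xi\Xi=D^{-1}\rho'_\xi D-\rho_\xi$.

Inside a residue, $D^{-1}$ may be expanded in powers of $\Delta$ about a
parametrix of $\slashed D$. Each insertion of the constant $\mu$ lowers the
order by one, so $\mu$ enters polynomially. Thus $\omega$ and $\iota_\xi\theta$
are local power series in $\Delta$ itself. The identities between them are
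identities of local densities and hold for arbitrary $\Delta$.

\subsection{Compensation of the Anomaly}

We first show that
\begin{equation}
\omega=0,\qquad \iota_\xi\theta=0\qquad\text{at}\quad\Delta=\dd\Delta=0 .
\label{zero}
\end{equation}
At $\Delta=0$ the operators inside the residues preserve chirality. They have
the form $P_-X(t)+P_+X(-t^T)$, where $X(t)$ is the corresponding operator for a
Dirac fermion with generators $t_\alpha$ and contains no $\sigma_*$. Only
$\frac12\chi[X(-t^T)-X(t)]$ contributes to $\tau_-$. A term with $k$ generators
therefore carries the factor
\begin{equation}
\tr(t_{\alpha_1}\cdots t_{\alpha_k})
-(-1)^k\tr(t_{\alpha_k}\cdots t_{\alpha_1}).
\end{equation}
This vanishes identically for $k=0,2$, and by (\ref{free}) for $k=1,3$.

No larger $k$ occurs. The residue densities are gauge invariant at each point.
Evaluating them in a radial gauge shows that generators enter only through $F$,
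$\dd A$, the gauge parameter, and their covariant derivatives. Give dimension
one to $\partial$, $A$, $\dd A$ and $\eta$, and dimension zero to the vielbein.
The density has dimension at most $n$, of which $\tau_-$ removes $m$. The
longest products of dimension four are $\dd A\,\dd A\,F$ in $\omega$, and the
gauge parameter times $FF$ in $\iota_\xi\theta$. A diffeomorphism is a
gauge-covariant Lie derivative plus a gauge transformation. For the former the
dimension is five, which still allows only two factors of $F$. This proves
(\ref{zero}).

To pass to general $\Delta$, let $\mathcal K$ be the Poincar\'e homotopy for the
scaling of $\Delta$. On a form of degree $k\geq1$ in $\Delta$ and $\dd\Delta$,
it is $1/k$ times the contraction that replaces $\dd\Delta$ by $\Delta$. It
preserves locality, and $\dd\mathcal K+\mathcal K\dd=1$ on forms that vanish at
$\Delta=\dd\Delta=0$. It anticommutes with $\iota_\xi$ because $\Delta$
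transforms linearly. Invariance of $\theta$ gives
$\iota_\xi\omega=-\dd\iota_\xi\theta$. Using (\ref{zero}), we obtain
\begin{equation}
\dd\mathcal K\omega=\omega,\qquad
\iota_\xi\mathcal K\omega=\mathcal K\,\dd\iota_\xi\theta=\iota_\xi\theta .
\end{equation}
Hence $\theta-\mathcal K\omega$ is closed and is annihilated by $\iota_\xi$. We
define $C$ by
\begin{equation}
\dd(w_-+C)=\theta-\mathcal K\,\dd\theta , \label{defC}
\end{equation}
with $C=0$ in empty flat space. The form $\dd C$ so specified is closed and
local. Integration along a straight line gives a local $C$, and (\ref{inv})
follows.

It remains to continue in $m$. Both $\theta$ and $w_-$ are one-loop Schwinger
integrals, with $Q^{-z}$ represented by its heat kernel. For one loop $U=T$, so
the $m$-dependent powers in (\ref{integrand}) cancel. The coefficients of $C$
are therefore rational in $m$ and regular at $m=0$, and (\ref{inv}) holds for
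all $m$.

From now on an odd loop means $w_-+C$, which completes the prescription. Formula
(\ref{defC}) is the same for every $\Delta$, so it covers all interactions and
all counterterms at once. If (\ref{free}) fails, $\iota_\xi\theta$ at $\Delta=0$
is the covariant anomaly, and the construction stops at (\ref{zero}).

\section{Multi-Loop Diagrams}

Let $S=S_0+O(\hbar)$ be local, with $sS=\delta_\xi S=0$. Its coefficients may
have poles. We define $e^{-W/\hbar}$ as the sum of all its diagrams, omitting a
source-independent factor.

Write $S=\frac12\int\bar\psi(\slashed D+\mu)\psi+S'$. Let
$\langle\ \rangle_\psi$ denote the unnormalized integral over $\psi$ with the
first term as the action. Any polynomial in strands is a derivative of an
exponential of strands, so this integral is generated by
\begin{equation}
\Big\langle e^{\int[\bar\zeta\psi-\frac12\bar\psi(\Delta-\mu)\psi]/\hbar}
\Big\rangle_\psi
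=\exp\Big(w_++w_-+C+\frac1{2\hbar}\int\bar\zeta D^{-1}\zeta\Big).
\end{equation}
By Sec.~\ref{one}, the right side is invariant under simultaneous
transformations of $e$, $A$, $\Delta$ and $\zeta$, also inside larger diagrams.
Differentiating this statement at $\Delta=\mu$, $\zeta=0$ gives, for any
functional $O$,
\begin{equation}
X\langle O\rangle_\psi=\Big\langle XO-\frac{\mu}{2\hbar}
\Big(X\int\bar\psi\psi\Big)O\Big\rangle_\psi . \label{fermi}
\end{equation}
Here $X$ may be $\delta_\xi$ or $s$. The second choice is allowed because $s$
acts on $e$, $A$ and $\psi$ as $\delta_c$, and no other variation in
(\ref{brst}) contains $\psi$.

For $O=e^{-S'/\hbar}$, the right side of (\ref{fermi}) is an insertion of
$XS=0$. We now integrate over the other quantum fields. The part of $X$ that
acts on them drops out by (\ref{SD}) with $\varrho=0$. What remains acts on the
sources:
\begin{equation}
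sW=0,\qquad \delta_\xi W=0 . \label{ward}
\end{equation}
This proves (a). At $\Lambda=0$ the first equation reads
\begin{equation}
\int\Big(J\frac{\delta W}{\delta K}+\Omega\frac{\delta W}{\delta\phi}
+\Sigma\frac{\delta W}{\delta\Theta}\Big)+\mu\frac{\partial W}{\partial\ell}=0 .
\end{equation}
It is the Slavnov--Taylor identity in the background gauge. The last two terms
describe the soft breaking by the infrared mass.

\subsection{Invariant Counterterms}

Let $q_{cl}$ be the perturbative solution of $\delta S_0/\delta q=0$. We write
$\approx$ for equality modulo these equations, which express $J$ locally through
the other variables. Appendix \ref{green} proves the following locality
statement.
\begin{enumerate}
\item[(III)] Let $S=S_0+O(\hbar)$ be local, and let $W=\sum\hbar^kW_k$ be finite
below order $\hbar^k$. Then $W_k=V_k(q_{cl})+\text{finite}$, where $V_k$ is
local and independent of $J$.
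\end{enumerate}

Suppose that $S$ is invariant and BRST invariant, and that $W$ is finite below
order $\hbar^k$. Let $P$ be the pole part of $V_k$. The operators $s$ and
$\delta_\xi$ are symmetries of $S_0$ that map sources to sources. They therefore
preserve the field equations, and their action on $q_{cl}$ is their action on
$q$. The map from $J$ to $q_{cl}$ is finite and has a finite inverse. Hence
(\ref{ward}) implies
\begin{equation}
\delta_\xi P=0,\qquad sP\approx\text{finite}. \label{cocycle}
\end{equation}
In the first equation we used that $\delta_\xi$ never produces a factor
$\delta_{ii}$ and so commutes with taking pole parts.

On invariant functionals, $s$ agrees with $\tilde s=s-\delta_c$. This operator
also preserves the field equations, and
\begin{equation}
\tilde s\varphi=0,\qquad
\tilde s^2=\delta_\Lambda-\delta_{sc}-\tfrac12\delta_{[c,c]}=0 .
\end{equation}
Eliminate $J$ by the field equations. Let $u$ run over
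\begin{equation}
\varphi-\phi,\quad c,\quad\bar c,\quad K_b,\quad\Theta,\quad\ell ,
\end{equation}
where the first entry refers to the vielbein and the gauge field, and put
$v=\tilde su$. Up to signs, the $v$ begin with $\Omega$, $\Lambda$, $b$,
$K_{\bar c}$, $\Sigma$ and $\mu$, and they replace these variables by a
triangular substitution. The fourth case uses the field equation of $b$. The
independent variables are now $\varphi,K_\varphi,K_c,u,v$. Since $K_\varphi$ and
$K_c$ have ghost numbers $-1$ and $-2$,
\begin{equation}
P=P_0[\varphi]+P_1 ,
\end{equation}
where $P_1$ vanishes at $u=v=0$. Both terms are invariant, because $u$ and $v$
transform linearly.

Let $\mathcal R$ be the odd derivation that sends $v$ to $u$ and annihilates
the other variables. It commutes with $\delta_\xi$. The anticommutator
$\mathcal N=\{\tilde s,\mathcal R\}$ commutes with $\tilde s$ and satisfies
\begin{equation}
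\mathcal Nu=u,\quad\mathcal Nv=v,\quad\mathcal N\varphi=0,\quad
\mathcal NK_{\varphi,c}=\mathcal R\tilde sK_{\varphi,c}.
\end{equation}
Every term of the last expression contains a factor $u$. Thus $\mathcal N$ is
the operator counting $u$ and $v$, plus a term that raises the number of $u$'s
and does not lower the degree in the fields. On functionals vanishing at
$u=v=0$, it is inverted by a geometric series that terminates at each order.
This step uses that $P$ is polynomial in $\mu$, which is one of the $v$. We
obtain
\begin{equation}
P_1=\tilde s\,\mathcal R\mathcal N^{-1}P_1+\mathcal R\mathcal N^{-1}\tilde sP_1 .
\end{equation}
The last term is finite by (\ref{cocycle}), since $\tilde sP_0=0$ and all these
operations preserve finiteness. Let $-S_k$ and $-\Psi_k$ be the pole parts of
$P_0$ and $\mathcal R\mathcal N^{-1}P_1$. They are local and invariant, and
\begin{equation}
P+S_k+s\Psi_k\approx\text{finite}.
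\end{equation}

We add $\hbar^k(S_k+s\Psi_k)$ to the action. This preserves both invariances
exactly and leaves the lower orders of $W$ unchanged. It changes $W_k$ by the
value of $S_k+s\Psi_k$ at $q_{cl}$, and so removes the pole. By induction,
\begin{equation}
S=S_c[\varphi]+\sum_{k\geq1}\hbar^kS_k[\varphi]
+s\Big(\Psi+\sum_{k\geq1}\hbar^k\Psi_k\Big) \label{bare}
\end{equation}
gives a finite $W$ to all orders. This $W$ obeys (\ref{ward}), and so does
$[W]_4$. This proves (b). Statement (c) is proved together with (III) in
Appendix \ref{green}.

\section{Conclusion}

We have kept the rightmost $\gamma_5$ rule on open lines and even loops, and
have defined odd loops by the cyclic trace (\ref{tau}) and the one-loop formula
(\ref{defC}). Under the conditions (\ref{free}), the resulting regularization
preserves gauge invariance, local Lorentz invariance and general covariance.
Minimal subtraction then preserves the Ward identities at every loop order and
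every operator dimension, with no finite counterterm to be determined order by
order.

There are costs. Diagrams with odd loops carry the weight $T^{m/2}$ and are not
the standard integrals, and the poles in (\ref{bare}) include invariant
evanescent operators. Our statements concern ultraviolet renormalization in
Euclidean perturbation theory. The counterterms have a limit at $\mu=0$, but we
have not studied the infrared limit of the Green functions. Local supersymmetry
is not covered.

\appendix

\section{The Odd Trace and Charge Conjugation\label{trace}}

The elements $\eta_i\sigma_i$ (no sum) commute with one another and square to
zero. Hence $B^k$ is $(2k)!$ times the sum of all products of $2k$ distinct such
elements. Multiply $\sigma_*e^{-TB}$ by $2k$ distinct $\eta$'s and a product of
distinct $\sigma_j$. It can contribute to $\tau_-$ only through $B^{m/2-k}$, and
only if the two sets of indices agree. Relative to $k=0$, the coefficient is
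$(-T)^{-k}(m-2k)!\,(m/2)!/[m!\,(m/2-k)!]$. For a $4\times4$ matrix $\Gamma$ this
gives
\begin{equation}
\tau_-\big(\Gamma\sigma_*e^{-TB}\,\eta_{i_1}\cdots\eta_{i_{2k}}\,
\sigma_{[j_1}\cdots\sigma_{j_{2k}]}\big)
=\frac{(4\pi T)^{m/2}\,\tr\Gamma\,\det(\delta_{i_pj_{p'}})}
{(2T)^k(1-m)(3-m)\cdots(2k-1-m)} . \label{rule}
\end{equation}
The trace vanishes if $\sigma_*$ is absent or if the numbers of $\eta_i$ and
$\sigma_j$ differ. The right side is regular at $m=0$ and contains
(\ref{basic}).

Charge conjugation reverses the order of all factors, transposes the flavor
matrices, fixes $\sigma_*$, and changes the signs of $\gamma_a$, $\sigma_i$,
$\partial$ and $\eta_i\eta_j$. It fixes $\chi$, $\slashed D$ and $B$, and hence
also $\sigma_*B^{m/2}$. Both traces (\ref{tau}) are therefore unchanged when a
loop is reversed. Identifying each strand with its reverse gives the usual
Feynman rules for a Majorana field.

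To derive (\ref{integrand}), note that
$\nabla^2=\partial^2+2\eta_i(\eta\cdot x)\partial_i$. The second term commutes
with the first and has zero square. Therefore
\begin{equation}
e^{\alpha\slashed\nabla^2}(x,y)=(4\pi\alpha)^{-n/2}e^{-(x-y)^2/4\alpha}
\big[1+(\eta\cdot y)(\eta\cdot x)\big]e^{-\alpha B}.
\end{equation}
Moved through the bracket, $\nabla_i$ becomes
$\partial_i+\eta_i\,\eta\cdot(x-y)$. The brackets along a fermion line multiply
to the bracket of its two ends, times a polynomial in coordinate differences.
The degree of this polynomial is bounded by the number of lines, since
$(\eta\cdot x)^2=0$. The bracket of the ends is one for a closed loop, and we
strip it off for an open line. A stripped amplitude that is polynomial in the
momenta and in $\eta$ is a local vertex built from $\nabla$.

In momentum space the coordinate differences are derivatives of Gaussians. The
factors $e^{-\alpha B}$ are collected by means of
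\begin{equation}
e^{\alpha B}\sigma_ie^{-\alpha B}=\sigma_i+4\alpha(\eta\cdot\sigma)\eta_i .
\end{equation}
The Gaussian loop integrals and (\ref{rule}) then give (\ref{integrand}).

These operations contract extra indices only through $\delta_{ij}$, with finite
coefficients. A term containing an extra index either keeps one or acquires a
factor $m$. On terms without extra indices, $\tau_++\tau_-$ reduces at $m=0$ to
the four-dimensional trace with $\sigma_*=1$. Thus $[\mathcal I_G]_4$, summed
over even and odd loops, is the ordinary four-dimensional integrand.

\section{Parametric Integrals\label{param}}

For later use we generalize (\ref{amp}). Given a set $E$ of lines of $G$, let
$I(G,E;\lambda)$ be defined by integrating their parameters over $(0,\lambda)$,
with the other parameters fixed and positive. Extra integer powers of the $T_r$
are allowed throughout this appendix.

Call a set of lines irreducible if it cannot be divided into two nonempty parts
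so that each cycle and each odd loop contained in it lies in one part. Every set
is the disjoint union of its maximal irreducible subsets, which we call blocks.
Following \cite{Speer}, select the line with the largest parameter in each block
of $E$, delete it, and repeat in the blocks of the remainder. This divides the
integration region into sectors. In a sector the blocks $X$ form a nested
family, and $\alpha_l=\prod_{X\ni l}t_X$. Here $t_X<\lambda$ for the blocks of
$E$ and $t_X<1$ for the others.

Let $X$ contain $L_X$ independent cycles and $O_X$ odd loops. Every spanning
tree omits at least $L_X$ lines of $X$. A tree built outward from the smallest
blocks omits exactly $L_X$, for every $X$. So $U$ is $\prod t_X^{L_X}$ times a
polynomial that is positive on the closed sector. The ratio $\mathcal F/U$ is
smooth, since each monomial of $\mathcal F$ is divisible by one of $U$.

The smallest $X$ containing a given odd loop has its selected line on that loop,
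for otherwise the loop would lie in a smaller block. So $T_r$ is
$\prod_{X\supset r}t_X$ times a positive polynomial. The integrand is
consequently a smooth function times
\begin{equation}
\prod_Xt_X^{\,a_X-m(L_X-O_X)/2+\sum_{r\subset X}z_r},\qquad a_X\in\mathbb Z .
\label{sector}
\end{equation}

Different fermion loops share no line, so $L_X\geq O_X$. If equality holds, the
odd loops span the cycle space and are the only cycles of $X$. Being
irreducible, $X$ is then either one simple odd loop, or one line that is not a
cycle, in which case $a_X\geq0$. The integral thus converges for
$\operatorname{Re}m\ll0$ and $\operatorname{Re}z_r\gg0$. Integration by parts in
the $t_X$ continues it meromorphically. For irrational $m$, the only
singularities at $z=0$ are simple poles in the $z_r$ of simple odd loops
contained in $E$. The constant term is therefore unambiguous, and it is
meromorphic in $m$. The factor $e^{-\mu^2\sum\alpha}$ allows
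$\lambda\to\infty$, locally uniformly in $m$ away from the poles.

We also need the behavior when all parameters in $E$ are scaled to zero. For
even integer $m$, integrate first over the loop momenta of the connected
components $\Gamma$ of $E$. The momenta entering them are damped by the
Gaussians of the other lines, so each $\mathcal I_\Gamma$ may be expanded under
the remaining integrals. This gives the asymptotic expansion
\begin{equation}
\mathcal I_G\sim\mathcal I_{G/E}\circ\prod_\Gamma\mathcal T\mathcal I_\Gamma .
\label{short}
\end{equation}
Here $\mathcal T$ is the Taylor series in the momenta, $\mu$ and the $\eta$'s of
the lines that are open in $\Gamma$, and $\circ$ denotes insertion as vertices.
After removal of the common powers of $4\pi$, $U$ and $T_r$, each coefficient on
either side is rational in $m$. So (\ref{short}) holds for all $m$. By
(\ref{sector}), it may be integrated termwise to give the expansion of
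$I(G,E;\lambda)$ at small $\lambda$.

To prove (I) and (II), use $He^{-\alpha_lH}=-\partial_{\alpha_l}e^{-\alpha_lH}$
and integrate by parts in the domain of convergence. The boundary term at
$\alpha_l=0$ is the integrand of $G/l$. If $l$ is a cycle by itself, this term
vanishes, since $\alpha_l$ then has a positive exponent. This proves (I).

If $l$ lies on the odd loop $r$, the derivative also acts on $T_r^{z_r}$ and
gives $z_rT_r^{z_r-1}$. The constant term of this contribution is a residue at
$z_r=0$, which vanishes unless the loop is simple. Keep
$\operatorname{Re}m\ll0$ and the other $z$'s large. The residue then comes only
from the endpoint $t_X=0$ with $X=r$, where the parameters of the loop go to
zero with all others fixed. By (\ref{short}), it is the insertion into $G/r$ of
one homogeneous Taylor polynomial of the loop, integrated over $T_r=1$. This
proves (II).

\section{Green Functions and Locality of the Poles\label{green}}

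\subsection{Subtracted Amplitudes}

We use the plain rules and an auxiliary subtraction. Absorb the numerators into
the vertices. By linearity, take the vertices to be finite and homogeneous in
derivatives, $\mu$ and $\eta$. For a connected diagram $\Gamma$ with $|\Gamma|$
lines, let $d_\Gamma$ be $4L_\Gamma-2|\Gamma|$ plus the degrees of its vertices.
By scaling, a Taylor coefficient of degree $k$ of $I(\Gamma,\Gamma;\lambda)$ has
Laurent coefficients at $m=0$ of the form
\begin{equation}
\lambda^{(k-d_\Gamma)/2}\times\text{polynomial in }\log\lambda . \label{scale}
\end{equation}

We define local vertices $Z_\Gamma$ and subtracted amplitudes recursively by
\begin{equation}
I^R(G,E;\lambda)=\sum_{E'\subset E}I(G/E',E\setminus E';\lambda),
\end{equation}
where each connected component $\Gamma$ of $E'$ is replaced by $Z_\Gamma$. We
put $Z_\Gamma=0$ unless $\Gamma$ is one-particle irreducible (1PI). In that case
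$Z_\Gamma$ is the polynomial of degree at most $d_\Gamma$ for which the Taylor
coefficients of $I^R(\Gamma,\Gamma;1)$ vanish through degree $d_\Gamma$.

We claim that every $I^R$ is finite, and argue by induction on the number of
lines in $E$. For empty $E$ this follows from (\ref{integrand}). In general,
differentiating the upper limits gives
\begin{equation}
\partial_\lambda I^R(G,E;\lambda)
=\sum_{l\in E}I^R(G,E\setminus l;\lambda)\big|_{\alpha_l=\lambda}.
\label{floweq}
\end{equation}
The right side is finite by induction, so the pole part of $I^R(G,E;\lambda)$
is independent of $\lambda$.

Suppose first that $G=E=\Gamma$ is 1PI. For $\lambda<\infty$ the amplitude is
entire in the momenta and $\mu$, so it suffices to examine its Taylor
coefficients. Those of degree at most $d_\Gamma$ vanish at $\lambda=1$. The
others tend to zero with $\lambda$ by (\ref{scale}), since inserting a $Z$ does
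not raise the degree of divergence. In both cases the pole part vanishes.

If $G=E$ is connected but not 1PI, then $I^R$ consists of two smaller subtracted
amplitudes joined by a propagator, and it is finite. For general $G$ and $E$,
(\ref{short}) gives
\begin{equation}
I^R(G,E;\lambda)\sim\mathcal I_{G/E}\circ
\prod_\Gamma\mathcal TI^R(\Gamma,\Gamma;\lambda)\qquad(\lambda\to0).
\label{asym}
\end{equation}
Every term on the right is finite by the preceding cases. The pole part is a
constant with vanishing asymptotic expansion, so it is zero. This completes the
induction, and finiteness persists as $\lambda\to\infty$.

The same induction determines $[I^R]_4$. Equation (\ref{floweq}) fixes it up to
a constant, and the conditions at $\lambda=1$ and $\lambda\to0$ fix the
constant. The only input is the four-dimensional integrand. Thus $[I^R]_4$,
summed over even and odd loops, is the four-dimensional amplitude renormalized
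by flow equations \cite{flow}, and it does not depend on the continuation.

\subsection{Green Functions}

Let $S=S_0+O(\hbar)$ be local. We rewrite its functional $W$ in three steps.

First we absorb $C$. The vertices from $C$ are joined to those of $S$ by unit
lines. By (I), a cluster containing a cycle of unit lines vanishes, and any
other cluster shrinks to a local vertex of order at least $\hbar$. Hence $W$ is
given by the plain rules for another local action of the form $S_0+O(\hbar)$.

Next we remove $J$ from the terms of order $\hbar$ and higher. By (\ref{SD}), $W$
is constant along the flow
\begin{equation}
\frac{\partial S}{\partial t}
=-\hbar^k\Big(\int Y\cdot\frac{\delta S}{\delta q}-\hbar\varrho\Big),
\qquad 0\leq t\leq1 .
\end{equation}
At order $\hbar^k$, the flow replaces a term $\int Y\cdot J$ by
$-\int Y\cdot\delta V_0/\delta q$, where $V_0=S_0-\int J\cdot q$. Its other
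effects are local and of higher order in $\hbar$. The replacement lowers the
degree in $J$ and does not lower the total degree in fields, sources and
couplings. Finitely many steps therefore suffice at each order. We arrive at an
action $V_B+\int J\cdot q$, with $V_B=V_0+O(\hbar)$ local and independent of
$J$.

Finally, the standard combinatorics of counterterms \cite{Collins} shows that
the subtracted diagrams of an action $V$ sum to the unsubtracted diagrams of $V$
plus its $Z$ vertices. The vertex $J\cdot q$ occurs in no 1PI loop diagram, so
the $Z$ vertices do not involve $J$. They are of order at least $\hbar$, so
there is a unique local $V=\sum\hbar^kV_k$ that yields $V_B$. Thus $W$ is the sum
of the connected subtracted diagrams of $V+\int J\cdot q$.

The term $V_k$ enters $W_k$ only through tree diagrams, which sum to
$V_k(q_{cl})$. The other contributions involve $V_0,\dots,V_{k-1}$ and are
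finite if these are. Moreover, $V_k(q_{cl})$ is finite exactly when $V_k$ is. By
induction, if $W$ is finite below order $\hbar^k$, then so is $V$, and (III)
follows.

For the action (\ref{bare}), all $V_k$ are therefore finite. Then $[W]_4$ is the
flow-equation renormalization of the four-dimensional local action
$[V]_4=[V_0]_4+O(\hbar)$. The BM scheme is the special case of the plain rules
in which $\gamma_5$ replaces $\chi$, so that odd loops vanish and $\eta$ may be
dropped. Its minimally subtracted functional has a limit of the same form, with
some local $[V^{BM}]_4=[V_0]_4+O(\hbar)$. A finite counterterm of order
$\hbar^k$ shifts $[V_k^{BM}]_4$ by itself and leaves the lower orders unchanged.
We can thus arrange $[V^{BM}]_4=[V]_4$ order by order, which proves (c).

\end{document}
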